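\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Gnp}{G_{n,p}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\mba}{\mathbf{a}}
\newcommand{\mbb}{\mathbf{b}}
\newcommand{\mbc}{\mathbf{c}}
\newcommand{\mbe}{\mathbf{e}}
\newcommand{\mbx}{\mathbf{x}}
\newcommand{\mby}{\mathbf{y}}
\newcommand{\mbz}{\mathbf{z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{assumptions}[1]
  {\begin{quote}\small\textbf{Checking the assumptions of #1.}}
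  {\hfill$\diamond$\end{quote}}

\title{Doubling the power without the regularity lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Nenadov and Truji\'c, and independently Antoniuk, Dudek, Reiher, Ruci\'nski,
  and Schacht, proved that adding $O(n)$ random edges to an $n$-vertex graph of
  minimum degree at least $(k/(k+1) + \alpha)n$ creates, with high probability,
  the $(2k+1)$-st power of a Hamilton cycle. We give a short and elementary
  proof. The cycle is built greedily, a bounded number of vertices at a time,
  while a potential function ensures that every vertex keeps its share of
  neighbours among the unused vertices. The only results we quote are the
  inequalities of Janson and Hoeffding.
\end{abstract}

\section{Introduction}

How large does the minimum degree of a graph have to be in order to force a
given spanning subgraph? For a Hamilton cycle in a graph with $n$ vertices the
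answer is $n/2$, by Dirac's theorem~\cite{Dirac}. P\'osa and Seymour conjectured
the answer for the \emph{$k$-th power} of a Hamilton cycle, in which any two
vertices at distance at most $k$ along the cycle are joined. Koml\'os,
S\'ark\"ozy, and Szemer\'edi~\cite{KSS} confirmed their conjecture for large $n$:
minimum degree $kn/(k+1)$ suffices.

Bohman, Frieze, and Martin~\cite{BFM} asked what changes if a few random edges
are added, and showed that with $O(n)$ of them any linear minimum degree yields a
Hamilton cycle. Dudek, Reiher, Ruci\'nski, and Schacht~\cite{DRRS} proved that
minimum degree $(k/(k+1) + \alpha)n$ and $O(n)$ random edges yield the
$(k+1)$-st power. The best possible power was then found by Nenadov and
Truji\'c~\cite{NT} and, independently, by Antoniuk, Dudek, Reiher, Ruci\'nski,
and Schacht~\cite{ADRRS}.

\begin{theorem}[\cite{ADRRS, NT}]\label{thm:main}
  For all $k \in \N$ and $\alpha > 0$ there is $C = C(\alpha, k)$ with the
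  following property. If $\Gamma$ is an $n$-vertex graph with $\delta(\Gamma)
  \geq (\frac{k}{k+1} + \alpha)n$ and $p \geq C/n$, then w.h.p.\footnote{With
  high probability, that is, with probability tending to $1$ as $n \to \infty$.
  All our estimates are uniform in $\Gamma$.}\ $\Gamma \cup \Gnp$ contains the
  $(2k+1)$-st power of a Hamilton cycle.
\end{theorem}

The proof in~\cite{NT} applies the regularity lemma to $\Gamma$ and the
Koml\'os--S\'ark\"ozy--Szemer\'edi theorem to the reduced graph, and then builds
absorbing paths inside the clusters with the help of the counting lemma. The proof
in~\cite{ADRRS}, which also treats larger values of $p$, combines connecting,
reservoir, absorbing, and covering lemmas, the last of which again rests on
regularity.

We prove Theorem~\ref{thm:main} without any regularity lemma and without quoting
any theorem on tilings or spanning subgraphs. Two arguments make this possible.
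The first is a greedy covering procedure under which the set of unused vertices
keeps the degree condition (Lemma~\ref{lem:covering}). It replaces the regular
partition, and it allows each new piece to be attached to the path at once, using
vertices from the same set. The second is an exchange argument which turns any two
ordered $(k+1)$-cliques into the same one in $k+1$ steps
(Lemma~\ref{lem:connecting}).

Several ingredients are borrowed. The way in which a power of a path is divided
between $\Gamma$ and $\Gnp$, and the idea of working only with extendible ends,
come from~\cite{ADRRS, NT}; our definition of such ends is essentially the one
in~\cite{ADRRS}. Janson's inequality is used as in~\cite{DRRS}. The absorbing
method is due to R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}, and the device of
two sets which absorb each other is taken from~\cite{NT}.
Lemma~\ref{lem:cloning} is the standard convexity argument going back to
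Erd\H{o}s~\cite{Erdos}. Connecting through cliques which change one vertex at a
time goes back to Koml\'os, S\'ark\"ozy, and Szemer\'edi. Wang and Wei~\cite{WW}
recently used such chains, together with a different regularity-free covering
argument, to find spanning blow-ups of powers of cycles in dense graphs. Finally,
our covering procedure combines two known ideas: the exponential potential of the
multiplicative weights method (see~\cite{AHK}), and the greedy choice of a heavy
clique from proofs of fractional tiling theorems by Farkas' lemma (see,
e.g.,~\cite{MMS}).

\subsection{Notation}

Throughout, we fix $k$ and $\alpha$ and set
\[
  r = k + 1, \qquad \eta = \alpha/5, \qquad \ell = 2r(2r+1).
\]
We let $\Gamma$ be as in Theorem~\ref{thm:main} (so $\alpha < 1/r$), and write $V
= V(\Gamma)$ and $G = \Gamma \cup \Gnp$, where $\Gnp$ is the binomial random
graph on $V$. All constants may depend on $k$ and $\alpha$, and $n$ is large in
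terms of all constants. We write $[m] = \{1, \dotsc, m\}$. Tuples are set in bold,
and $\rev(\mbx)$ is the tuple $\mbx$ in reverse order.

The words \emph{adjacent} and \emph{neighbour}, and the notation $N(v)$, always
refer to $\Gamma$. In particular, no vertex is adjacent to itself. A
\emph{clique} is an ordered $r$-tuple of pairwise adjacent vertices. A
\emph{$(2k+1)$-path} is a sequence of distinct vertices in which any two at
distance at most $2k+1 = 2r-1$ form an edge of $G$, and a \emph{$(2k+1)$-cycle}
is defined in the same way for cyclic sequences. The \emph{ends} of a sequence
$(v_1, \dotsc, v_h)$ with $h \geq 2r$ are the tuples $(v_{2r}, \dotsc, v_1)$ and
$(v_{h-2r+1}, \dotsc, v_h)$, so both are read outwards.

\section{Outline of the proof}

We construct a $(2k+1)$-cycle which misses a few vertices, each of which has a
place prepared for it.

\begin{definition}\label{def:window}
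  A \emph{window} for a vertex $x$ in a $(2k+1)$-path or $(2k+1)$-cycle is a
  segment of $4r$ consecutive vertices, all adjacent to $x$.
\end{definition}

If $x$ is not on the cycle, then it can be inserted in the middle of its window.
Insertions into disjoint windows do not interfere with each other.

The construction repeats a single step. We hold a $(2k+1)$-path and a linear-sized
set $U$ of unused vertices, in which every vertex has slightly more than
$k|U|/(k+1)$ neighbours. We name sets $T_1, \dotsc, T_r \subseteq U$ such that
$T_1 \times \dotsb \times T_r$ contains many cliques. The step then appends $\ell$
connecting vertices of $U$, followed by a piece which takes the same number of
vertices from each $T_i$.

We use this step in two ways. Taking $T_i = N(x) \cap U$ and a short piece
creates a window for $x$. Taking a long piece covers vertices, and here we use the
choice of $T_1, \dotsc, T_r$ to protect the degree condition: we prefer vertices
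of $U$ which are non-neighbours of those vertices that are closest to violating
it.

To begin with we set aside a small set $X$. At one end of the path we create
windows for all vertices of $X$, and then cover all but a much smaller set $U$ of
the other vertices. At the other end we use vertices of $X$ to create windows for
all vertices of $U$. Now every unused vertex has a window, and it remains to
connect the two ends.

\section{Fair sets and random graphs}

For a vertex $v \in V$ and a non-empty set $U \subseteq V$, let
\[
  f_v(U) = \frac{|U \setminus N(v)|}{|U|} \qquad \text{and} \qquad
  f(U) = \max_{v \in V} f_v(U).
\]
The degree condition says that $f(V) \leq 1/r - 5\eta$. For $S \subsetneq U$ we
have
\begin{equation}\label{eq:change}
  f_v(U \setminus S) - f_v(U) = \frac{|S| f_v(U) - |S \setminus N(v)|}{|U
  \setminus S|},
  \qquad \text{so} \qquad
  |f_v(U \setminus S) - f_v(U)| \leq \frac{|S|}{|U \setminus S|}.
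\end{equation}
We call $U$ \emph{fair} if $f(U) \leq 1/r - \eta$. A disjoint union of fair sets
is fair.

\begin{proposition}\label{prop:fair}
  Let $U$ be fair.
  \begin{enumerate}[label=(\textit{\roman*})]
    \item\label{fair-r} Any $r$ or fewer vertices of $V$ have at least $\eta|U|$
      common neighbours in $U$.
    \item\label{fair-2r} For any list of $2r$ vertices of $V$, repetitions
      allowed, at least $\eta|U|$ vertices of $U$ are adjacent to all but at most
      one entry of the list.
  \end{enumerate}
\end{proposition}

\begin{proof}
  On average, a vertex of $U$ is non-adjacent to at most $1 - r\eta$ of the
  vertices in~\ref{fair-r}, and to at most $2(1 - r\eta)$ of the entries
  in~\ref{fair-2r}. Apply Markov's inequality.
\end{proof}

\begin{lemma}[Cloning Lemma]\label{lem:cloning}
  Let $\cF \subseteq V^h$ with $|\cF| \geq \rho n^h$. For each $i \in [h]$ choose
  $t_i \geq 1$ vertices of $V$, the \emph{clones} of the $i$-th coordinate,
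  uniformly at random and with all choices independent. Then with probability at
  least $\rho^{t_1 \cdots t_h}$ the cloning \emph{succeeds}, meaning that every
  $h$-tuple formed by one clone of each coordinate belongs to $\cF$.
\end{lemma}

\begin{proof}
  Start with one clone of each coordinate, and treat the coordinates in turn.
  Passing from one to $t_i$ clones of the $i$-th coordinate changes the
  probability $q$ of success, conditional on the clones of all other coordinates,
  to $q^{t_i}$. By convexity, $\mathbb{E}[q^{t_i}] \geq \mathbb{E}[q]^{t_i}$.
\end{proof}

The next definition describes the part of a $(2k+1)$-path which we take from
$\Gamma$.

\begin{definition}[Frames]
  Cut a sequence in $V^{2rt}$ into $t$ consecutive \emph{rounds} of length $2r$,
  and give \emph{colour} $i$ to positions $2i-1$ and $2i$ of each round. The
  sequence is a \emph{frame} if any two entries of different colours which lie in
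  the same round or in consecutive rounds are adjacent.
\end{definition}

We use Janson's inequality~\cite[Theorem~2.14]{JLR} in the following form. Let
$(F_i)_{i \in I}$ be a finite family of non-empty sets of pairs of vertices, let
$\mu = \sum_i p^{|F_i|}$, and let $\Delta = \sum p^{|F_i \cup F_j|}$, summed over
all ordered pairs $(i, j)$ with $F_i \cap F_j \neq \varnothing$, including those
with $i = j$. Then the probability that $\Gnp$ contains no $F_i$ is at most
$\exp(-\mu^2/(2\Delta))$.

\begin{lemma}\label{lem:janson}
  For all $t \in \N$ and $\rho > 0$ there is $C$ such that the following holds
  for $p \geq C/n$. Any fixed family of at least $\rho n^{2rt}$ frames with $t$
  rounds contains a $(2k+1)$-path with probability at least $1 - e^{-(r+2)n}$.
\end{lemma}

\begin{proof}
  Let $h = 2rt$, and assume by monotonicity that $p = C/n$, where $C \geq 1$.
  Discard the $O(n^{h-1})$ frames with a repeated entry. For a remaining frame
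  $\mbx$, let $F_\mbx$ be the edge set of the ordinary path which visits the
  entries of colour $1$ in order, then those of colour $2$, and so on. Two entries
  at distance at most $2r-1$ in $\mbx$ lie in the same round or in consecutive
  rounds, and if they have the same colour, then they are consecutive among the
  entries of that colour. So $\mbx$ is a $(2k+1)$-path whenever $F_\mbx \subseteq
  \Gnp$.

  We have $\mu \geq \rho n^h p^{h-1}/2 = \rho C^{h-1} n/2$. If $F_\mbx$ and
  $F_\mby$ share $j \geq 1$ edges, then $\mbx$ and $\mby$ share at least $j+1$
  vertices. For given $\mbx$ this leaves at most $h^{2h} n^{h-1-j}$ choices for
  $\mby$. Hence
  \[
    \Delta \leq \mu \sum_{j=1}^{h-1} h^{2h} (np)^{h-1-j} \leq h^{2h+1} C^{h-2}
    \mu.
  \]
  Thus $\mu^2/(2\Delta) \geq \rho C n/(4h^{2h+1})$, which exceeds $(r+2)n$ for
  large $C$.
\end{proof}

The $2k+1$ outermost vertices of a path need not have any common neighbours, so
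we have to choose the ends of our paths with some care.

\begin{definition}[Extendible ends]
  A clique $(z_1, \dotsc, z_r)$ \emph{extends} a tuple $\mbe = (e_1, \dotsc,
  e_{2r})$ if $z_j$ is adjacent to $e_{2j}, \dotsc, e_{2r}$ for every $j \in [r]$.
  The tuple $\mbe$ is \emph{$(U, \gamma)$-extendible} if at least $\gamma n^r$
  cliques in $U^r$ extend it.
\end{definition}

The reason for this definition is that if $\mbe$ is followed by a frame, then
$e_i$ can be within distance $2r-1$ of an entry of colour $j$ only if this entry
is in the first round and $i \geq 2j$.

\begin{lemma}[Path Lemma]\label{lem:path}
  For all $t \in \N$ and $\rho \in (0,1)$ there are $\gamma(t, \rho) \in (0,1)$
  and $C$ such that for $p \geq C/n$ w.h.p.\ the following holds.

  Let $U$ and $U'$ be fair sets of size at least $\rho n$, and let $T_1, \dotsc,
  T_r \subseteq V$ be such that $T_1 \times \dotsb \times T_r$ contains at least
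  $\rho n^r$ cliques. Then there is a $(2k+1)$-path with $t$ rounds whose vertices
  of colour $i$ lie in $T_i$ for all $i \in [r]$, whose last end is $(U,
  3\gamma)$-extendible, and whose first end is $(U', 3\gamma)$-extendible.
\end{lemma}

\begin{proof}
  Fix $U, U', T_1, \dotsc, T_r$. Let $\cF \subseteq V^{3r}$ consist of all triples
  of cliques $\mby \in T_1 \times \dotsb \times T_r$, $\mbz \in U^r$, and $\mbz'
  \in (U')^r$ such that, for all $j \in [r]$, the vertex $z_j$ is adjacent to
  $y_j, \dotsc, y_r$ and $z'_j$ is adjacent to $y_1, \dotsc, y_{r+1-j}$. Given
  $\mby$, choose the entries of $\mbz$ and then those of $\mbz'$ in order. Each
  has to be a common neighbour of $r$ known vertices, so
  Proposition~\ref{prop:fair}\ref{fair-r} gives $|\cF| \geq \rho_0 n^{3r}$ for
  $\rho_0 = \rho(\eta\rho)^{2r}$. Set $\gamma = \rho_0^{(2t)^r}/6$.

  Take $2t$ clones of each $y_i$ and one of every other coordinate, and put the
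  clones of $y_i$ in the positions of colour $i$ of a sequence $Y \in V^{2rt}$.
  By Lemma~\ref{lem:cloning} the cloning succeeds with probability at least
  $6\gamma$. When it does, $Y$ is a frame with colour $i$ in $T_i$ for all $i$,
  the clique $\mbz \in U^r$ extends its last end, and $\mbz' \in (U')^r$ extends
  its first end. Conditional on any $Y$ with an end which is not extendible as
  required, the probability of success is less than $3\gamma$. As $Y$ is uniformly
  distributed, at least $3\gamma n^{2rt}$ frames therefore have the required
  colours and ends. Apply Lemma~\ref{lem:janson} to these frames, and take a union
  bound over the at most $2^{(r+2)n}$ choices of the sets.
\end{proof}

\begin{lemma}[Connecting Lemma]\label{lem:connecting}
  For every $\gamma \in (0,1)$ there is $C$ such that for $p \geq C/n$ w.h.p.\ the
  following holds.

  If $U$ is fair and $\mbe, \mbe' \in V^{2r}$ are $(U, \gamma)$-extendible, then
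  there is a $(2k+1)$-path $Q$ on $\ell$ vertices of $U$ such that, in the
  sequence $(\mbe, Q, \rev(\mbe'))$, every vertex of $Q$ is adjacent to all
  entries of $\mbe$ and $\mbe'$ at distance at most $2k+1$ from it.
\end{lemma}

Since $\ell > 2k+1$, such a $Q$ joins two disjoint $(2k+1)$-paths outside $U$ with
ends $\mbe$ and $\mbe'$ into one. If $\mbe$ and $\mbe'$ are the two ends of a
single $(2k+1)$-path outside $U$, then $Q$ closes it into a $(2k+1)$-cycle.

\begin{proof}
  Fix $U$, $\mbe$, and $\mbe'$, and note that $|U| \geq \gamma n$. There are at
  least $\gamma^2 n^{2r}$ pairs of cliques $\mba, \mbb \in U^r$ such that $\mba$
  extends $\mbe$ and $\rev(\mbb)$ extends $\mbe'$. We turn any such $\mba$ and
  $\mbb$ into the same clique $\mbc$ in $r$ steps, each of which treats one index.

  Suppose that the two current cliques agree on the set $I \subsetneq [r]$ of
  indices treated so far. Choose $v \in U$ adjacent to all but at most one of
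  their $2r$ entries; by Proposition~\ref{prop:fair}\ref{fair-2r} there are at
  least $\eta\gamma n$ choices. An entry with index in $I$ occurs twice, so $v$ is
  adjacent to it. Hence there is $i \notin I$ such that $v$ is adjacent to all
  entries of both cliques whose index is not $i$. Take the least such $i$, and
  replace the $i$-th entry of both cliques by $v$. The resulting tuples are again
  cliques, and they agree on $I \cup \{i\}$.

  The choices made can be recovered from $\mbc$ and the order $\pi$ in which the
  indices were treated. So some fixed order $\pi$ arises for a family $\cF
  \subseteq U^{3r}$ of at least $\rho_0 n^{3r}$ triples $(\mba, \mbc, \mbb)$,
  where $\rho_0 = \gamma^2 (\eta\gamma)^r/r!$. For such a triple, list the $2r+1$
  cliques which lead from $\mba$ to $\mbc$ and on to $\mbb$, and write each entry
  twice. Consecutive cliques differ in at most one index, so the result is a frame
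  of length $\ell$ in $U$. It has the required adjacencies to $\mbe$ and $\mbe'$
  by the choice of $\mba$ and $\mbb$. Which coordinate of $(\mba, \mbc, \mbb)$
  stands in which position of this frame depends only on $\pi$.

  Now fill each of the $\ell$ positions with its own clone of the corresponding
  coordinate. Positions of different colours correspond to different coordinates,
  so if the cloning succeeds, then we again obtain a frame in $U$ with the
  required adjacencies. By Lemma~\ref{lem:cloning} there are at least
  $\rho_0^{\ell^{3r}} n^\ell$ such frames. Apply Lemma~\ref{lem:janson} to them,
  and take a union bound over the at most $2^n n^{4r}$ choices of $U$, $\mbe$, and
  $\mbe'$.
\end{proof}

\section{The Absorbing and Covering Lemmas}\label{sec:absorbing-covering}

We now fix the remaining constants:
\[
  \xi = \frac{\eta}{2(\ell + 4r)}, \qquad \eps = \frac{\xi^2}{2}, \qquad
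  \beta = \frac{\eta\eps}{8}, \qquad \rho = (\beta\eps)^r, \qquad
  t = \lceil \ell/\beta \rceil,
\]
and $\gamma = \min\{\gamma(2, \rho), \gamma(t, \rho)\}$, as given by
Lemma~\ref{lem:path}. Choose $C$ so large that w.h.p.\ $G$ satisfies
Lemma~\ref{lem:path}, both for $2$ rounds and for $t$ rounds, and
Lemma~\ref{lem:connecting}. We fix such a graph $G$. The rest of the construction
is deterministic.

An end of a $(2k+1)$-path $P$ is \emph{open into $U$} if it is $(U,
2\gamma)$-extendible and $U$ is disjoint from $P$. To \emph{grow} this end means
to append vertices of $U$ to it, so that the result is a $(2k+1)$-path whose new
end is open into the set $U'$ of unused vertices of $U$. We call $U'$ the
\emph{leftover}. The following corollary is the step described in the outline.

\begin{corollary}\label{cor:step}
  Let an end of $P$ be open into $U$, where $|U| \geq \eps n$ and $f(U) \leq 1/r -
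  2\eta$. Let $s \in \{2, t\}$, and let $T_1, \dotsc, T_r \subseteq U$ be such
  that $T_1 \times \dotsb \times T_r$ contains at least $\rho n^r$ cliques. Then
  we can grow this end by $\ell + 2rs$ vertices, the last $2rs$ of which consist
  of $2s$ vertices from each $T_i$.
\end{corollary}

\begin{proof}
  Lemma~\ref{lem:path} gives a $(2k+1)$-path $Y$ consisting of $2s$ vertices from
  each $T_i$, both of whose ends are $(U, 3\gamma)$-extendible. Deleting $O(1)$
  vertices from $U$ destroys $O(n^{r-1})$ cliques and, by~\eqref{eq:change},
  changes $f(U)$ by $O(1/n)$. So Lemma~\ref{lem:connecting}, applied to $U
  \setminus V(Y)$, joins the given end of $P$ to the first end of $Y$. For the
  same reason, the last end of $Y$ is open into the leftover.
\end{proof}

\begin{lemma}[Absorbing Lemma]\label{lem:absorbing}
  Let an end of $P$ be open into $U$, where $|U| \geq 2\eps n$ and $f(U) \leq 1/r
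  - 4\eta$, and let $X \subseteq V$ with $|X| \leq \xi|U|$. Then we can grow this
  end so that the new part contains disjoint windows, one for each $x \in X$, and
  the leftover $U'$ satisfies $f(U') \leq 1/r - 3\eta$.
\end{lemma}

\begin{proof}
  For each $x \in X$ in turn, apply Corollary~\ref{cor:step} to the current
  leftover $U'$, with $s = 2$ and $T_1 = \dotsb = T_r = N(x) \cap U'$. The last
  $4r$ vertices appended form a window for $x$.

  \begin{assumptions}{Corollary~\ref{cor:step}}
    In total we use $(\ell + 4r)|X| \leq \eta|U|/2$ vertices. So at all times
    $|U'| \geq \eps n$ and, by~\eqref{eq:change}, $f(U') \leq f(U) + \eta \leq 1/r
    - 3\eta$. Choosing entries one by one with
    Proposition~\ref{prop:fair}\ref{fair-r}, we find at least $(\eta\eps n)^r \geq
    \rho n^r$ cliques in $N(x) \cap U'$.
  \end{assumptions}

  This also gives the bound on the final leftover.
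\end{proof}

\begin{lemma}[Covering Lemma]\label{lem:covering}
  Let an end of $P$ be open into $U_0$, where $f(U_0) \leq 1/r - 3\eta$. Then we
  can grow this end so that the leftover is fair and has fewer than $\eps n$
  vertices.
\end{lemma}

\begin{proof}
  Let $\lambda = \sqrt{n}$, and define the potential
  \[
    \Phi(U) = \sum_{v \in V} e^{\lambda f_v(U)}, \qquad \text{so that} \qquad
    f(U) \leq \frac{\log \Phi(U)}{\lambda} \leq f(U) + \frac{\log n}{\lambda}.
  \]
  We claim that whenever the current leftover $U$ satisfies $|U| \geq \eps n$ and
  $f(U) \leq 1/r - 2\eta$, we can grow the end by a set $S$ of $\ell + 2rt$
  vertices with
  \begin{equation}\label{eq:potential}
    \log \Phi(U \setminus S) \leq \log \Phi(U) + \frac{\lambda \eta |S|}{2n} +
    O(1/n).
  \end{equation}
  The lemma follows from this claim. Indeed, summing~\eqref{eq:potential} shows
  that after any number of such steps the leftover $U$ satisfies
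  \[
    f(U) \leq f(U_0) + \frac{\eta}{2} + \frac{\log n + O(1)}{\lambda} \leq
    \frac{1}{r} - 2\eta,
  \]
  so we can continue until $|U| < \eps n$.

  To prove the claim, let $q_v = e^{\lambda f_v(U)}/\Phi(U)$, so that $\sum_{v \in
  V} q_v = 1$. Give each $u \in U$ the weight
  \[
    w(u) = \sum_{v \in V \setminus N(u)} q_v \in [0, 1].
  \]
  The total weight of a set $S \subseteq U$ is then $w(S) = \sum_v q_v |S
  \setminus N(v)|$, and the average weight in $U$ is $\bar w = \sum_v q_v f_v(U)$.
  We look for a set $S$ whose average weight is not much smaller than $\bar w$.

  List $U$ in order of non-increasing weight. For $i \in [r]$, let $T_i$ consist
  of the first $\lceil (\frac{i-1}{r} + \beta)|U| \rceil$ vertices, and let $m_i$
  be the least weight in $T_i$. Any $i-1$ vertices have at most $\frac{i-1}{r}|U|$
  non-neighbours in $U$ between them, and hence at least $\beta|U|$ common
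  neighbours in $T_i$. Thus $T_1 \times \dotsb \times T_r$ contains at least
  $(\beta|U|)^r \geq \rho n^r$ cliques. Let $S$ be the set of vertices appended by
  Corollary~\ref{cor:step} with these sets and $s = t$.

  For $x \in (0, 1]$ let $W(x)$ be the weight of the $\lceil x|U| \rceil$-th
  vertex of the list. The function $W$ is non-increasing and at most $1$, and
  $W(\frac{i-1}{r} + \beta) = m_i$. Therefore
  \[
    \bar w = \int_0^1 W(x) \, dx \leq \beta + \frac{m_1 + \dotsb + m_r}{r}.
  \]
  It follows that $w(S) \geq 2t(m_1 + \dotsb + m_r) \geq 2rt(\bar w - \beta)$.
  Since $|S| = \ell + 2rt$ and $\ell \leq \beta t$, we get
  \[
    |S| \bar w - w(S) \leq \ell + 2rt\beta \leq 2\beta|S|.
  \]
  Write $d_v = f_v(U \setminus S) - f_v(U)$. As $|U \setminus S| \geq \eps n/2$,
  from~\eqref{eq:change} we obtain $d_v = O(1/n)$ and
  \[
    \sum_{v \in V} q_v d_v = \frac{|S| \bar w - w(S)}{|U \setminus S|} \leq
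    \frac{4\beta|S|}{\eps n} = \frac{\eta|S|}{2n}.
  \]
  Finally, $e^x \leq 1 + x + x^2$ for $|x| \leq 1$, and so
  \[
    \frac{\Phi(U \setminus S)}{\Phi(U)} = \sum_{v \in V} q_v e^{\lambda d_v} \leq
    1 + \frac{\lambda\eta|S|}{2n} + O(\lambda^2/n^2).
  \]
  Taking logarithms gives~\eqref{eq:potential}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We keep the constants and the graph $G$ from
Section~\ref{sec:absorbing-covering}. Let $X \subseteq V$ be a uniformly random
set of size $\lceil \xi n/2 \rceil$. By Hoeffding's inequality for sampling
without replacement~\cite{Hoeffding}, for each $v \in V$ we have $\Pr[f_v(X) >
f_v(V) + \eta] \leq e^{-2\eta^2|X|} < 1/n$. So we can fix such a set with $f(X)
\leq 1/r - 4\eta$.

By~\eqref{eq:change} the set $V \setminus X$ is fair, and by
Proposition~\ref{prop:fair}\ref{fair-r} it contains at least $(\eta n/2)^r \geq
\rho n^r$ cliques. Apply Lemma~\ref{lem:path} with $2$ rounds, $U = T_1 = \dotsb
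= T_r = V \setminus X$, and $U' = X$. We obtain a $(2k+1)$-path $P$ on $4r$
vertices whose first end is open into $X$ and whose last end is open into $U_0 = V
\setminus (X \cup V(P))$.

We first grow the last end. Lemma~\ref{lem:absorbing} provides a window for every
vertex of $X$, and Lemma~\ref{lem:covering} then reduces the leftover to a fair
set $U_1$ with $|U_1| < \eps n$. So far no vertex of $X$ has been used, and hence
the first end is still open into $X$. We grow it by Lemma~\ref{lem:absorbing},
with $X$ (as $U$) and $U_1$ (as $X$). This provides a window for every vertex of
$U_1$, and has a fair leftover $X_1 \subseteq X$.

\begin{assumptions}{Lemma~\ref{lem:absorbing}}
  For the first application, $|U_0| \geq 3n/4 \geq 2\eps n$ and $|X| + 4r \leq
  \xi|U_0|$, so~\eqref{eq:change} gives $f(U_0) \leq f(V) + \xi \leq 1/r - 4\eta$.
  For the second, $f(X) \leq 1/r - 4\eta$, $|X| \geq \xi n/2 \geq 2\eps n$, and
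  $|U_1| < \xi^2 n/2 \leq \xi|X|$.
\end{assumptions}

The set of vertices outside our path is now $U_1 \cup X_1$. It is fair, and both
ends of the path are open into it, so Lemma~\ref{lem:connecting} closes the path
into a $(2k+1)$-cycle. The vertices missed by this cycle belong to $U_1 \cup X$,
and therefore have pairwise disjoint windows on it. Insert each of them in the
middle of its window. The $2k+1$ vertices on either side of an inserted vertex lie
in its window and so are adjacent to it, while distances between the old vertices
do not decrease. The result is the $(2k+1)$-st power of a Hamilton cycle in $G$.
\qed

\end{document}
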